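\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Cycle}{\mathsf{Cycle}}

\begin{document}

\title[Connectedness Thresholds and Cycle Spaces]{Connectedness Thresholds and Cycle Spaces of Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a connected $n$-vertex graph $X$, we ask how large the vertex connectivity $\kappa(Y)$ must be to force the friends-and-strangers graph $\FS(X,Y)$ to be connected. Defant, Dong, Lee, and Wei, and later Zhao, You, Lin, and Zhang, gave bounds in terms of the maximum degree of $X$. We prove that, apart from the parity obstruction and Wilson's exceptional graphs, it suffices that $\kappa(Y)\geq\kappa(\overline X)+2$, and that $\FS(X,Y)$ is then $(\kappa(Y)-\kappa(\overline X))$-connected. Since $\FS(X,\overline X)$ has an isolated vertex, this is within $1$ of optimal for each individual $X$. Under a local condition on $X$ that almost all graphs satisfy, we obtain the exact threshold $\kappa(\overline X)+1$. We also show that, for $n\geq5$, the $4$-cycles and $6$-cycles span the cycle space of $\FS(\Cycle_n,Y)$ if and only if $\overline Y$ is connected.
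\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many reconfiguration problems ask whether one arrangement of objects can be turned into another by local exchanges. Friends-and-strangers graphs, introduced by Defant and Kravitz \cite{DK}, provide a common setting for such problems, including sliding puzzles and sorting by transpositions.

Let $X$ and $Y$ be simple graphs with $n\geq3$ vertices. We regard the vertices of $X$ as \emph{tokens}, and we call a bijection $\sigma\colon V(X)\to V(Y)$ a \emph{configuration}; it places the token $x$ on the vertex $\sigma(x)$. Two tokens may \emph{swap} if they are adjacent in $X$ and occupy adjacent vertices of $Y$. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as vertices and the swaps as edges.

If $X$ and $Y$ are both bipartite, a parity invariant disconnects $\FS(X,Y)$. We therefore call the pair $(X,Y)$ \emph{solvable} if $\FS(X,Y)$ is connected, or if $X$ and $Y$ are both bipartite and $\FS(X,Y)$ has exactly two components. Let $\theta_0$ be a hexagon together with a seventh vertex joined to two opposite corners. A graph is \emph{exceptional} if it is $\theta_0$ or a cycle of length at least $4$. Wilson \cite{Wilson} proved that $(\Star_n,Y)$ is solvable whenever $Y$ is biconnected and not exceptional.

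We write $\delta$, $\Delta$, and $\kappa$ for minimum degree, maximum degree, and vertex connectivity, and $\overline X$ for the complement of $X$. Defant, Dong, Lee, and Wei \cite[Theorem~1.1]{DDLW} passed from stars to an arbitrary connected graph $X$. They showed that $\FS(X,Y)$ is connected if
\begin{equation}\label{eq:old}
\Delta(X)+\kappa(Y)\geq n+1
\end{equation}
and $\FS(\Star_{\Delta(X)},Y_0)$ is connected for some $\Delta(X)$-vertex induced subgraph $Y_0$ of $Y$. The strongest later result in this direction that we know of is due to Zhao, You, Lin, and Zhang \cite{ZYLZ}. Note that \eqref{eq:old} says $\kappa(Y)-\delta(\overline X)\geq2$. They proved that, for non-exceptional $Y$, this inequality alone implies that $(X,Y)$ is solvable and that each component of $\FS(X,Y)$ is $(\kappa(Y)-\delta(\overline X))$-connected. A separate line of work imposes minimum-degree conditions on both graphs \cite{ADK,Bangachev,Mawhinney}.

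Our first theorem replaces the minimum degree of $\overline X$ by its connectivity.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be $n$-vertex graphs such that $X$ is connected and $Y$ is not exceptional. If
\[s:=\kappa(Y)-\kappa(\overline X)\geq2,\]
then $(X,Y)$ is solvable, and every component of $\FS(X,Y)$ is $s$-connected.
\end{theorem}

Since $\kappa(\overline X)\leq\delta(\overline X)$, this contains the theorem of Zhao, You, Lin, and Zhang. To see the gain, define a \emph{biclique} to be a complete bipartite subgraph, not necessarily induced, with both sides nonempty. A vertex set is spanned by a biclique of $X$ exactly when it induces a disconnected subgraph of $\overline X$. Hence
\[\kappa(\overline X)=n-\beta(X),\]
where $\beta(X)$ is the largest number of vertices in a biclique of $X$. Condition \eqref{eq:old} uses only the bicliques that are stars. For example, if $d\geq2$ and $X$ is $K_{d,d}$ with one leaf attached, then \eqref{eq:old} requires $\kappa(Y)\geq(n+1)/2$, while Theorem~\ref{thm:main} requires $\kappa(Y)\geq3$.

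The identity map is an isolated vertex of $\FS(X,\overline X)$, so the only value of $\kappa(Y)$ left to consider is $\kappa(\overline X)+1$. Our second theorem reaches this value when a largest biclique is well attached to the rest of $X$.

\begin{theorem}\label{thm:boundary}
Let $X$ be a connected $n$-vertex graph containing a biclique with sides $A$ and $B$. Suppose that $|B|\geq4$ and that every vertex of $B$ has at least three neighbors outside $A\cup B$. Then $(X,Y)$ is solvable for every $n$-vertex graph $Y$ with
\[\kappa(Y)\geq n-|A|-|B|+1.\]
\end{theorem}

This improves \eqref{eq:old} even when the biclique is a star. For instance, $\Delta(X)+\kappa(Y)\geq n$ suffices for every connected triangle-free $X$ with $\delta(X)\geq4$.

Let $t(X)$ be the least $t\geq0$ such that $(X,Y)$ is solvable for all $n$-vertex graphs $Y$ with $\kappa(Y)\geq t$.

\begin{corollary}\label{cor:threshold}
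If $X$ and $\overline X$ are connected, then
\[\kappa(\overline X)+1\leq t(X)\leq\kappa(\overline X)+2.\]
Moreover, $t(X)=\kappa(\overline X)+1=n-\Delta(X)$ for every connected $X$ with girth at least $5$ and minimum degree at least $4$, and for a proportion $1-o(1)$ of all graphs $X$ on $n$ labeled vertices.
\end{corollary}

The upper value also occurs (Remark~\ref{rem:spider}). We do not decide between the two values for every $X$.

Our last result concerns the \emph{cycle space} of a graph, the $\mathbb F_2$-span of the edge sets of its cycles. Following work of Naatz \cite{Naatz} on paths, Defant, Dong, Lee, and Wei \cite{DDLW} proved that $4$-cycles and $6$-cycles span the cycle space of $\FS(\Cycle_n,Y)$ when $Y$ has domination number at least $3$. That hypothesis says that any two vertices have a common neighbor in $\overline Y$. The exact condition is that $\overline Y$ is connected.

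\begin{theorem}\label{thm:cycles}
Let $Y$ be a graph with $n\geq5$ vertices whose complement has $\nu$ components. In the cycle space of each component of $\FS(\Cycle_n,Y)$, the span of the $4$-cycles and $6$-cycles has codimension $\nu-1$. If $Y$ is triangle-free, the same holds for the span of the $4$-cycles.
\end{theorem}

Section~\ref{sec:prelim} collects the earlier results that we use. We prove Theorem~\ref{thm:main} in Section~\ref{sec:bicliques}, Theorem~\ref{thm:boundary} and Corollary~\ref{cor:threshold} in Section~\ref{sec:exact}, and Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\sigma\sim\tau$ if $\sigma$ and $\tau$ lie in the same component of $\FS(X,Y)$, and $Y[S]$ for the subgraph of $Y$ induced by $S$. An $s$-connected graph has more than $s$ vertices, and \emph{biconnected} means $2$-connected. Thus, for $h\geq2$ and $s\geq1$, the inequality $\kappa(Y)\geq n-h+s$ implies that all $h$-vertex induced subgraphs of $Y$ are $s$-connected.

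An \emph{end-block} of a connected graph is a block containing exactly one cut vertex; its other vertices form its \emph{interior}. A connected graph with a cut vertex has at least two end-blocks, and it becomes biconnected if we add a vertex that has a neighbor in the interior of each end-block.

\subsection{Bipartite Graphs}

\begin{proposition}[\cite{DK}]\label{prop:parity}
Let $X$ and $Y$ be bipartite graphs on $\{1,\ldots,n\}$, and let $A_X$ and $A_Y$ be sides of their bipartitions. The parity of $|\sigma(A_X)\cap A_Y|+(\sgn(\sigma)+1)/2$ is constant on each component of $\FS(X,Y)$.
\end{proposition}

Interchanging two tokens from the same side of $X$ changes this parity. Hence there are two \emph{parity classes}, each of size $n!/2$. If $(X,Y)$ is solvable, they are the two components.

\subsection{Stars and Complete Bipartite Graphs}

\begin{theorem}[\cite{Wilson,Zhu}]\label{thm:WZ}
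Let $a,b\geq1$. If $G$ is a biconnected non-exceptional graph with $a+b$ vertices, then $(K_{a,b},G)$ is solvable.
\end{theorem}

The case $\min(a,b)=1$ is Wilson's theorem. The rest is a special case of Zhu's results, which settled conjectures of Wang, Lu, and Chen \cite{WLC}. Apart from cycles, all of the connected graphs excluded by Zhu have a cut edge.

\begin{theorem}[\cite{KL}]\label{thm:KL}
Let $G$ be a connected graph with $h\geq3$ vertices. Then $\FS(G,K_h)$ has connectivity $|E(G)|$, and every component of $\FS(\Star_h,G)$ has connectivity $\delta(G)$.
\end{theorem}

For $1\leq a<|V(G)|$, the \emph{$a$-token graph} of $G$ has the $a$-subsets of $V(G)$ as vertices, two being adjacent when their symmetric difference is an edge of $G$.

\begin{theorem}[\cite{Token}]\label{thm:token}
The token graphs of a biconnected graph are biconnected.
\end{theorem}

We also need two elementary facts. For stars, the second is \cite[Lemma~3.1]{DDLW}.

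\begin{lemma}\label{lem:move}
Let $K_{a,b}$ have nonempty sides $A$ and $B$, and place its tokens on a connected graph $G$ with $a+b$ vertices.
\begin{enumerate}
\item[(i)] The tokens of $B$ can be moved by swaps so that they occupy any prescribed $b$-subset of $V(G)$. In particular, at least $a+b$ configurations can be reached.
\item[(ii)] If $G$ is biconnected, any prescribed token can be moved to any prescribed vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The transpositions along the edges of $G$ generate the symmetric group on $V(G)$, so some sequence of them carries the set occupied by $B$ to the prescribed set. We may skip each step that involves two tokens from the same side, since it does not change the occupied set. As $\binom{a+b}{b}\geq a+b$, this proves (i).

For (ii), it suffices to move a token $u$, say in $B$, from its vertex $p$ to a given neighbor $q$. Since $G-p$ is connected, we can bring a token of $A$ to $q$ without moving $u$, by (i) or trivially if $b=1$. Then we swap that token with $u$.
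\end{proof}

We will often apply this lemma within a subgraph of $Y$, keeping all other tokens fixed.

\section{General Theorems on Bicliques}\label{sec:bicliques}

We treat the two conclusions of Theorem~\ref{thm:main} in turn. The first proposition follows the leaf-removal strategy of \cite{DDLW}, starting from a biclique in place of a star.

\begin{proposition}\label{prop:solvable}
Let $X$ be an $n$-vertex graph obtained from $K_{a,b}$ by repeatedly attaching leaves, where $a,b\geq1$ and $h=a+b\geq3$. If $Y$ is a non-exceptional $n$-vertex graph with $\kappa(Y)\geq n-h+2$, then $(X,Y)$ is solvable.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=h$ is Theorem~\ref{thm:WZ}, so let $n>h$. Then $Y$ is $3$-connected. Let $x$ be the last leaf attached, and let $x'$ be its neighbor. The configurations with $x$ on a given vertex $y$ induce a graph $F_y\cong\FS(X-x,Y-y)$.

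We claim that, within $F_y$, the token $x'$ can always be moved to any $y'\neq y$. If $n=h+1$, this is Lemma~\ref{lem:move}(ii). If $n\geq h+2$, then $Y-y$ is $3$-connected and hence not exceptional, so $(X-x,Y-y)$ is solvable by induction. There are at least three tokens besides $x$ and $x'$, and two of them lie on the same side of $X$. If $F_y$ has two components, interchanging these tokens shows that both contain a configuration with $x'$ on $y'$. This proves the claim.

It follows that $x$ can be moved along any edge of $Y$. Thus every component of $\FS(X,Y)$ meets every $F_y$, and $\FS(X,Y)$ has at most as many components as $F_y$. By induction and Proposition~\ref{prop:parity}, it remains to find $y$ such that $Y-y$ is not exceptional and is non-bipartite if $Y$ is.

If $Y$ is bipartite, take any $y$. Otherwise, let $C$ be a shortest odd cycle of $Y$. It is induced and $Y$ is $3$-connected, so we can take $y$ outside $C$. Suppose that $Y-y$ is exceptional. Then it has two adjacent vertices of degree $2$, and these form a triangle with $y$ because $\delta(Y)\geq3$. Hence $Y$ is not bipartite and $C$ is a triangle in $Y-y$. This is impossible, since exceptional graphs are triangle-free.
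\end{proof}

\begin{proposition}\label{prop:connectivity}
Let $a,b\geq1$ and $s\geq2$. If $G$ is an $s$-connected graph with $h=a+b$ vertices, then every component $F$ of $\FS(K_{a,b},G)$ is $s$-connected.
\end{proposition}

\begin{proof}
We use induction on $s$. By Theorem~\ref{thm:KL}, we may assume that $a,b\geq2$ and that $G$ is not complete, so $s\leq h-2$. Let $A$ be the side of size $a$. The swaps available at $\sigma$ correspond to the edges of $G$ leaving $\sigma(A)$. There are at least $s$ of these, so $F$ has more than $s$ vertices. The same correspondence shows that $\sigma\mapsto\sigma(A)$ is a covering map onto the $a$-token graph of $G$.

Suppose $s=2$. By Theorem~\ref{thm:token}, the images of any two edges at $\sigma$ lie on a common cycle. The preimage of this cycle is a finite $2$-regular graph, so the two edges themselves lie on a common cycle. Hence $F$ has no cut vertex.

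Now let $s\geq3$, and let $T\subseteq V(F)$ with $|T|\leq s-1$. We must show that $F-T$ is connected, and we may assume $|T|\geq2$. Choose $y\in V(G)$ on which two members of $T$ place different tokens. Delete from $F$ all swaps involving the vertex $y$, and call the resulting components \emph{cells}. Each cell is a component of $\FS(K_{a-1,b},G-y)$ or $\FS(K_{a,b-1},G-y)$, so it is $(s-1)$-connected. It contains at most $s-2$ members of $T$, so it stays nonempty and connected when $T$ is removed.

Suppose two cells are joined by the swap along an edge $yp$ of $G$ at a configuration $\sigma$. The graph $G-\{y,p\}$ is connected and carries tokens from both sides. By Lemma~\ref{lem:move}(i), swaps within it lead from $\sigma$ to at least $h-2\geq s$ configurations. These swaps commute with the swap along $yp$, so the two cells are joined by a matching of size $s$. One of its edges avoids $T$. Therefore $F-T$ is connected.
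\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a biclique of $X$ with $h=\beta(X)\geq3$ vertices. Then $\kappa(Y)=n-h+s$, and so $s\leq h-1$. Extend $H$ to a spanning subgraph $X_0$ of $X$ by repeatedly attaching leaves. The pair $(X_0,Y)$ is solvable by Proposition~\ref{prop:solvable}.

This time, let a \emph{cell} be a component of the spanning subgraph of $\FS(X_0,Y)$ in which only tokens adjacent in $H$ may swap. Every cell is $s$-connected by Proposition~\ref{prop:connectivity}. An edge between two cells swaps tokens $x$ and $x'$ with $x\notin V(H)$. The token $x'$ cannot form an entire side of $H$, since $x$ could then be added to the other side. Thus $H-x'$ (which is $H$ if $x'\notin V(H)$) is a biclique with at least $h-1\geq s$ vertices, and it occupies a connected subgraph of $Y$. Its swaps commute with the swap of $x$ and $x'$. By Lemma~\ref{lem:move}(i), the two cells are joined by a matching of size $s$. Hence every component of $\FS(X_0,Y)$ is $s$-connected.

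If $Y$ is not bipartite or $X$ is bipartite, then the components of $\FS(X,Y)$ and $\FS(X_0,Y)$ have the same vertex sets, and we are done. Otherwise, some edge of $X$ joins two tokens on the same side of $X_0$. The swaps of these two tokens form a matching of size at least $|E(Y)|\geq s$ between the two parity classes of $\FS(X_0,Y)$. Therefore $\FS(X,Y)$ is $s$-connected.
\end{proof}

\section{The Exact Threshold}\label{sec:exact}

Let $X,Y,A,B$ be as in Theorem~\ref{thm:boundary}, and put $h=|A|+|B|\geq5$. Every $h$-vertex induced subgraph of $Y$ is connected, but it may have cut vertices that keep the tokens of $B$ from mixing. We will show that, with the help of the tokens outside $A\cup B$, every even permutation of $B$ can nevertheless be realized. An outside token with one neighbor in $B$ then behaves as though it were adjacent to all of $B$, and Theorem~\ref{thm:main} applies to a larger biclique.

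We say that a vertex \emph{misses} a set if it has no neighbor in that set.

\begin{lemma}\label{lem:miss}
Let $S\subseteq V(Y)$ have size $h$, and let $G=Y[S]$.
\begin{enumerate}
\item[(i)] If $v\in S$, then no vertex outside $S$ misses a component of $G-v$.
\item[(ii)] If $v,v'\in S$ are distinct, then each component of $G-\{v,v'\}$ is missed by at most one vertex outside $S$. In particular, this holds for each vertex of degree $2$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, we could replace $v$, or $v$ and $v'$, by outside vertices that miss the component. The resulting $h$-set would induce a disconnected graph.
\end{proof}

The \emph{support} of a configuration $\sigma$ is $\sigma(A\cup B)$. A \emph{core swap} is a swap of a token of $A$ with a token of $B$. Let $\Alt(B)$ be the group of even permutations of $B$, extended to fix all other tokens. We call $\sigma$ \emph{good} if $\sigma\sim\sigma\circ g$ for all $g\in\Alt(B)$. We call an $h$-set $S$ \emph{good} if every configuration with support $S$ is good. Finally, a token $u\in B$ is \emph{active} in $\sigma$ if a good configuration can be reached from $\sigma$ using only core swaps and swaps of $u$ with tokens outside $A\cup B$.

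The next lemma builds on the relabeling argument that Zhu \cite{Zhu} uses for tokens with equal neighborhoods.

\begin{lemma}\label{lem:active}
Let $R\subseteq S\subseteq V(Y)$ with $|R|=|B|$ and $|S|=h$, and let $p_1,p_2\in R$ be distinct. Suppose that the tokens on $p_1$ and $p_2$ are active in every configuration $\sigma$ that has support $S$ and satisfies $\sigma(B)=R$. Then $S$ is good.
\end{lemma}

\begin{proof}
If core swaps lead from $\sigma$ to $\tau$ and $g\in\Alt(B)$, then swaps along the same edges of $Y$ lead from $\sigma\circ g$ to $\tau\circ g$. Hence core swaps preserve goodness. By Lemma~\ref{lem:move}(i), we need only consider configurations with support $S$ and $\sigma(B)=R$.

If $g$ fixes $u$, the first sentence of this proof remains true when we also allow swaps of $u$ with tokens outside $A\cup B$. So if $u$ is active, with good target $\tau$, then
\[\sigma\sim\tau\sim\tau\circ g\sim\sigma\circ g.\]
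Consequently $\sigma\sim\pi\circ\sigma$ for every even permutation $\pi$ of $R$ that fixes $p_1$ or $p_2$. The configuration $\pi\circ\sigma$ again has support $S$ and maps $B$ to $R$, so we can iterate. Since $|R|\geq4$, the stabilizers of $p_1$ and $p_2$ generate $\Alt(R)$. Thus $\sigma$ is good.
\end{proof}

\begin{proposition}\label{prop:good}
Every $h$-subset $S$ of $V(Y)$ is good.
\end{proposition}

\begin{proof}
Let $G=Y[S]$. When considering a token $u\in B$ in a configuration with support $S$, we let $Z=\{z_1,z_2,z_3\}$ be the vertices occupied by three of its neighbors outside $A\cup B$. Core swaps do not move these three tokens. If $u$ is on a neighbor $p$ of some $z\in Z$, then swapping along $pz$ changes the graph induced by the support to
\[G-p+z:=Y[(S\setminus\{p\})\cup\{z\}].\]
We consider four cases, each of which may use the earlier ones. They are exhaustive because a graph with a cut vertex has at least two end-blocks.

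\medskip\noindent\textbf{Case 1.} Suppose $G$ is biconnected and not exceptional. Apply Theorem~\ref{thm:WZ} to the biclique and $G$. Even permutations of $B$ preserve the parity classes, if there are any, so $S$ is good.

\medskip\noindent\textbf{Case 2.} Suppose $G$ is exceptional. We show that every $u\in B$ is active by reaching Case~1; Lemma~\ref{lem:active} then applies. By Lemma~\ref{lem:move}(ii), we may start with $u$ on any vertex of $G$.

First let $G=\theta_0$, with hexagon $x_1\cdots x_6$ and a vertex $m$ adjacent to $x_1$ and $x_4$. By Lemma~\ref{lem:miss}(ii), some $z\in Z$ misses at most one of the five vertices $m,x_2,x_3,x_5,x_6$. Let $p=m$ if $z$ is adjacent to $m$, and let $p=x_2$ otherwise. Then $p$ is adjacent to $z$, and $G-p+z$ is biconnected and contains a triangle.

Now let $G$ be the cycle $x_1\cdots x_h$. Suppose some $z\in Z$ is adjacent to three consecutive vertices $x_{i-1},x_i,x_{i+1}$ and to a fourth vertex of $G$. Then $G-x_i+z$ has a Hamiltonian cycle with a chord. Since $\theta_0$ is not Hamiltonian, we have reached Case~1.

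Assume there is no such $z$. Then no vertex of $Z$ has three consecutive neighbors on $G$. Indeed, if the neighbors of $z_1$ were exactly $x_1,x_2,x_3$, then $z_2$ and $z_3$ would both be adjacent to $x_4,\ldots,x_h$. One of them, say $z_2$, would be adjacent to $x_3$ and would therefore miss $x_1$ and $x_2$. Then $z_3$ would be adjacent to $x_{h-1},x_h,x_1,x_2$, contrary to assumption.

So each $z_j$ misses one of any three consecutive vertices, while each $x_i$ is missed at most once. It follows that $3\mid h$, so $h\geq6$, and that after renumbering $Z$, the vertex $z_j$ misses $x_i$ exactly when $i\equiv j\pmod3$. Put $u$ on $x_3$ and swap along $x_3z_1$. The cycle $z_1x_5\cdots x_hx_1x_2$ contains all of the new support except $x_4$. After a core swap along $x_4x_5$ if necessary, this cycle carries a token of $A$. By Lemma~\ref{lem:move}(ii), we can move $u$ to $x_2$, and then we swap along $x_2z_3$. The support now consists of the cycle $z_3x_4\cdots x_hx_1$ and the vertex $z_1$, which is adjacent to $x_5$ and $x_6$. It induces a biconnected graph with a triangle, as required.

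\medskip\noindent\textbf{Case 3.} Suppose $G$ has two leaves $p_1$ and $p_2$. We apply Lemma~\ref{lem:active} with any $R$ containing both. Let $u\in B$ be the token on $p\in\{p_1,p_2\}$, and let $v$ be the neighbor of $p$ in $G$. By Lemma~\ref{lem:miss}(i), every vertex of $Z$ is adjacent to $p$.

The connected graph $G-p$ still has a leaf, so it has a cut vertex. Consider an end-block of $G-p$ with cut vertex $v'$ and interior $I$. Then $I$ is a component of $G-\{p,v'\}$, so at most one vertex of $Z$ misses it. If $v\notin I$, then $I$ is a component of $G-v'$, so no vertex of $Z$ misses it. At most one interior contains $v$. Hence some $z\in Z$ has a neighbor in every interior, and $G-p+z$ is biconnected. By Cases~1 and~2, $u$ is active.

\medskip\noindent\textbf{Case 4.} Suppose $G$ has an end-block $D$ with at least three vertices. We use induction on $|V(D)|$. Let $v$ be the cut vertex in $D$; it has degree at least $3$ in $G$. Choose $R$ so that it contains two vertices of $D$ and omits a third. By Lemma~\ref{lem:active}, it suffices to show that, when $B$ occupies $R$, each token $u\in B$ on $D$ is active. Since $D$ carries tokens from both sides, core swaps can move $u$ to any vertex of $D$.

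We first find adjacent vertices $p\in V(D)\setminus\{v\}$ and $z\in Z$ such that
\begin{equation}\label{eq:choice}
\text{every neighbor of $p$ that has degree $2$ in $G$ is adjacent to $z$.}
\end{equation}
If no vertex of $D-v$ has degree $2$ in $G$, any adjacent pair will do, and one exists by Lemma~\ref{lem:miss}(i). Otherwise, the vertices of $D-v$ with degree $2$ in $G$ induce a disjoint union of paths. Let $p$ be an end of one of them. Then $p$ has at most one neighbor of degree $2$. By Lemma~\ref{lem:miss}(ii), one of the three vertices of $Z$ is adjacent to $p$ and to that neighbor, if it exists.

Let $G'=G-p+z$. If $G'$ is biconnected, then $u$ is active by Cases~1 and~2. Suppose it is not. Since $G-p$ is connected, $z$ is not a cut vertex of $G'$. So $G'$ has an end-block $D'$ that avoids $z$. Let $v'$ be its cut vertex and $I$ its interior. Then $I$ is a component of $G-\{p,v'\}$ that $z$ misses. By Lemma~\ref{lem:miss}(i), it is not a component of $G-v'$, so $p$ has a neighbor $x\in I$.

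The vertex $x$ lies in $D-p$, which is connected and has at least two vertices. Hence $x$ is incident to an edge of $D-p$, and this edge belongs to $D'$ because $x\in I$. Now $D'$ lies in a single block of $G$ and shares an edge with $D$, so $D'\subseteq D-p$. By \eqref{eq:choice}, $x$ has degree at least $2$ in $G'$. Therefore $3\leq|V(D')|<|V(D)|$. By induction, $V(G')$ is good, so $u$ is active.
\end{proof}

To finish, we add edges to $X$ without changing the components of $\FS(X,Y)$. This device is due to Alon, Defant, and Kravitz \cite{ADK}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Choose $u\in B$ and a neighbor $w\notin A\cup B$ of $u$. Form $X^+$ from $X$ by joining $w$ to all of $B$. Suppose $u'\in B$ and $\sigma(u')$ is adjacent to $\sigma(w)$. Take $g\in\Alt(B)$ with $g(u)=u'$. By Proposition~\ref{prop:good}, in $\FS(X,Y)$ we have
\[\sigma\sim\sigma\circ g\sim\sigma\circ g\circ(u\ w)\sim\sigma\circ g\circ(u\ w)\circ g^{-1}=\sigma\circ(u'\ w).\]
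Thus the components of $\FS(X^+,Y)$ and $\FS(X,Y)$ have the same vertex sets. Also, $X^+$ is bipartite if and only if $X$ is, because $B$ lies on one side of any bipartition of $X$.

The sets $A\cup\{w\}$ and $B$ span a biclique of $X^+$, so $\kappa(\overline{X^+})\leq n-h-1\leq\kappa(Y)-2$. Since $n\geq h+3$, we have $\kappa(Y)\geq4$, so $Y$ is not exceptional. By Theorem~\ref{thm:main}, $(X^+,Y)$ is solvable, and hence so is $(X,Y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The graph $\FS(X,\overline X)$ has an isolated vertex, whereas each component for a solvable pair has at least $n!/2$ vertices. This proves the lower bound for every $X$. If $\overline X$ is connected, then $\kappa(\overline X)+2\geq3$. No exceptional graph is $3$-connected, so Theorem~\ref{thm:main} gives the upper bound.

For the remaining assertions, let $c$ be a vertex of maximum degree, let $A=\{c\}$, and let $B$ be the neighborhood of $c$. It suffices to check that $\beta(X)=\Delta(X)+1$ and that Theorem~\ref{thm:boundary} applies. If $X$ has girth at least $5$ and $\delta(X)\geq4$, then every biclique is a star and $B$ is independent, so both statements hold.

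Now let $X$ be uniformly random. By the Chernoff bound, with probability $1-o(1)$, every set of $j\leq3$ vertices has $(2^{-j}+o(1))n$ common neighbors. Then $X$ is connected, and a biclique that is not a star has at most $(1/4+o(1))n$ vertices, so $\beta(X)=\Delta(X)+1$. Moreover, each vertex of $B$ has $(1/4+o(1))n$ neighbors outside $A\cup B$.
\end{proof}

\begin{remark}\label{rem:spider}
One outside neighbor would not suffice in Theorem~\ref{thm:boundary}. For $k\geq4$, let $X$ be the spider with edges $cu_i$ and $u_iw_i$ for $1\leq i\leq k$. Let $Y$ consist of two $k$-cliques, a perfect matching $e_1,\ldots,e_k$ between them, and a vertex $v$ adjacent to all others. Then $\kappa(Y)=k+1=\kappa(\overline X)+1$. Consider the configurations in which, for every $i$, one of the following holds:
\begin{itemize}
\item $w_i$ is on an end of $e_i$, and $u_i$ is in the other clique;
\item one of $u_i,w_i$ is on $v$, the other is on an end of $e_i$, and $c$ is in the clique not containing that end.
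\end{itemize}
The swaps of $c$ with $u_j$ and of $u_j$ with $w_j$ preserve this nonempty proper family. Since $Y$ is not bipartite, $(X,Y)$ is not solvable, and $t(X)=\kappa(\overline X)+2$. We do not know whether two outside neighbors suffice.
\end{remark}

\section{Affine Permutations and the Cycle Space}\label{sec:cycles}

The Coxeter moves of \cite{DDLW} are modeled on the affine symmetric group. We work in that group directly, using it as a covering space.

Identify the vertices of both $\Cycle_n$ and $Y$ with $\mathbb Z/n\mathbb Z$. Let $W$ be the group of bijections $f\colon\mathbb Z\to\mathbb Z$ with $f(i+n)=f(i)+n$ and $\sum_{i=1}^n(f(i)-i)=0$. Its Coxeter generator $s_i$ interchanges $i+jn$ and $i+1+jn$ for all $j$. Each $f\in W$ orders the integers by their images under $f^{-1}$. Passing from $f$ to $fs_i$ reverses the pair $\{f(i),f(i+1)\}$ and its translates by multiples of $n$. We use three standard facts; see \cite[Theorem~3.3.1 and Section~8.3]{BB}.
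\begin{enumerate}
\item[(a)] A geodesic from $f$ to $f'$ in the Cayley graph of $W$ reverses exactly the pairs that $f$ and $f'$ order differently, each once.
\item[(b)] (Matsumoto--Tits.) Two geodesics with the same ends are related by a sequence of moves, each replacing half of a \emph{Coxeter polygon} by its other half. These polygons are the squares and hexagons formed by the cosets $f\langle s_i,s_j\rangle$ with $s_i\neq s_j$.
\item[(c)] Reduction modulo $n$ maps $W$ onto the symmetric group. Its kernel $\Lambda$ consists of the translations $t_q(j)=j+nq_j$, where $q$ is an integer vector indexed by $\mathbb Z/n\mathbb Z$ with sum zero.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Call a pair of integers \emph{forbidden} if their residues are adjacent in $\overline Y$. Let $\Gamma$ be the spanning subgraph of the Cayley graph whose edges reverse no forbidden pair. Reduction modulo $n$ is a regular covering $\Gamma\to\FS(\Cycle_n,Y)$, with $\Lambda$ acting by left multiplication. Let $F$ be a component of $\FS(\Cycle_n,Y)$, and let $\Omega$ be a component of $\Gamma$ above it. By (a), $\Omega$ consists of all elements that order the forbidden pairs in one fixed way, and it contains every Cayley geodesic between two of its vertices.

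Attach a disk to each Coxeter polygon in $\Omega$. The resulting complex is simply connected. Indeed, $\Omega$ is bipartite, so a breadth-first spanning tree shows that its fundamental group is generated by loops made of two geodesics with the same ends. These loops are contractible by (b), since all intermediate geodesics stay in $\Omega$.

Next we find the stabilizer of $\Omega$ in $\Lambda$. We have $(t_qf)^{-1}(j)=f^{-1}(j)-nq_j$. Hence, up to translation by multiples of $n$, the elements $f$ and $t_qf$ disagree on exactly $|q_y-q_{y'}|$ pairs with residues $y$ and $y'$. So $t_q$ stabilizes $\Omega$ if and only if $q$ is constant on each component of $\overline Y$. The stabilizer is therefore isomorphic to $\mathbb Z^{\nu-1}$.

Being torsion-free, this group acts freely on our complex. The quotient is $F$ with disks attached to the images of the Coxeter polygons, which are $4$-cycles and $6$-cycles. Its fundamental group is $\mathbb Z^{\nu-1}$, so its first homology over $\mathbb F_2$ has dimension $\nu-1$. In other words, these images span a subspace of codimension $\nu-1$ in the cycle space of $F$.

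It remains to see that this subspace contains every cycle of length at most $6$. If $q\neq0$ has sum zero, then $\max q-\min q\geq2$. By (a), the distance from $f$ to $t_qf$ is then
\[\sum_{\{y,y'\}}|q_y-q_{y'}|\geq(n-1)(\max q-\min q)\geq8.\]
Thus a cycle of length at most $6$ lifts to a closed walk in $\Omega$, and so it is contractible in the quotient complex. This proves the first assertion. A Coxeter hexagon in $\Omega$ reverses all three pairs among three integers, whose residues must therefore form a triangle in $Y$. This proves the second.
\end{proof}

\end{document}
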